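\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Del}{\operatorname{Del}}

\title[Uniform bounds on surgeries]{Uniform bounds on surgeries along
combinatorial Calabi flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The combinatorial Calabi flow with surgery deforms a polyhedral metric in its
discrete conformal class and flips edges to keep the triangulation Delaunay.
Zhu and Xu showed that each solution converges after finitely many flips. We bound
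the number of flips in terms of the topology and one number that measures how
degenerate the data are. The bound holds for the fractional Calabi flow of every
real order, in Euclidean and in hyperbolic background geometry. This confirms a
conjecture of Wu and Xu for vertex scaling. Finiteness also follows for Euclidean
inversive distance circle packings with disjoint circles. For vertex scaling we
further show that the number of different triangulations met by a flow is bounded
by the topology alone, and that for the order $-1$ so is the number of flips. The
main tool is a uniform non-oscillation theorem for continuous piecewise analytic
systems near an equilibrium with real spectrum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Backgrounds and main results}
On a closed surface, the Ricci flow and the Calabi flow carry a Riemannian metric
to a conformal metric of constant curvature. Their combinatorial versions, which
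began with the work of Chow-Luo \cite{CL} on circle packings, turn this fact into
algorithms for polyhedral surfaces. For vertex scaling, the combinatorial Yamabe
flow is due to Luo \cite{Luo} and the combinatorial Calabi flow to Ge \cite{Ge}.
On a fixed triangulation these flows may make a triangle degenerate.
Gu-Luo-Sun-Wu \cite{GLSW} and Gu-Guo-Luo-Sun-Wu \cite{GGLSW} removed this
difficulty by flipping edges whenever the Delaunay condition is about to fail, and
they proved that the Yamabe flow with these surgeries converges exponentially fast.
Zhu-Xu \cite{ZX} proved the same for the Calabi flow. Wu-Xu \cite{WX} then placed
both flows in the family of fractional Calabi flows of order $s\in\R$, with $s=0$
for the Yamabe flow and $s=1$ for the Calabi flow, and proved exponential
convergence for every $s$.

Convergence does not control the number of surgeries. The limit metric may have
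several Delaunay triangulations, as the square torus does, and a solution could
pass between them forever. Wu \cite{Wu} excluded this for the Yamabe flow by a
theorem on piecewise analytic gradient flows, and the finiteness statement in
\cite{ZX} is deduced from that theorem. Two problems remain after these works.
First, the theorem concerns one trajectory at a time and gives no bound that is
stable under perturbation of the initial metric. Second, a fractional flow is in
general not a gradient flow. Finiteness for all $s$ was conjectured by Wu-Xu
(\cite{WX}, Remark 3 and Conjecture 1), and the corresponding statement for
inversive distance circle packings was left open by Xu-Zheng \cite{XZ}.

We solve both problems. The Euclidean result is the following.

\begin{theorem}\label{thm:E}
Suppose $(S,V)$ is a closed connected marked surface and $0<\delta<1$. There are
positive constants $N,C,c$, depending only on $\delta$ and the topological type of
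$(S,V)$, with the following property. Suppose that
\begin{enumerate}
\item $d_0$ is a piecewise linear metric on $(S,V)$ having a Delaunay
triangulation with all edge lengths in $[\delta,1/\delta]$;
\item $K^*:V\to(-\infty,2\pi-\delta]$ satisfies $\sum_iK_i^*=2\pi\chi(S)$;
\item $s$ is a real number with $|s|\le 1/\delta$.
\end{enumerate}
Then the Calabi flow of order $s$ with surgery, with initial metric $d_0$ and
target $K^*$, exists for all time and undergoes at most $N$ surgeries. Its
conformal factor satisfies $|u(t)-u^*|\le Ce^{-ct}$, where $u^*$ gives the metric
of curvature $K^*$.
\end{theorem}

There is a parallel result in hyperbolic background geometry.

\begin{theorem}\label{thm:H}
Theorem \ref{thm:E} remains true for piecewise hyperbolic metrics $d_0$, if the
equality in $(2)$ is replaced by $\sum_iK_i^*\ge 2\pi\chi(S)+\delta$.
\end{theorem}

Every initial metric, admissible target and real order satisfy these hypotheses
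for some $\delta$. So the theorems prove the conjecture of Wu-Xu for vertex
scaling. For $s=1$ they strengthen the main theorems of \cite{ZX}, because one
number $N$ serves all initial metrics of a given mesh quality, in all discrete
conformal classes. The uniformity is new for $s=0$ as well. The convergence of each
single solution is known from the papers cited above.

The same proof answers the question of Xu-Zheng for the Calabi flow and the
fractional Calabi flows.

\begin{theorem}\label{thm:ID}
For every $s\in\R$, every solution of the Calabi flow of order $s$ with surgery for
Euclidean inversive distance circle packings with inversive distances in
$(1,+\infty)$ and admissible target curvature undergoes only finitely many surgeries.
\end{theorem}

One would like a bound that does not involve $\delta$. We obtain such a bound for
the number of different triangulations, and for the number of surgeries when
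$s=-1$. For other orders we do not know whether $\delta$ can be removed.

\begin{theorem}\label{thm:top}
Suppose $(S,V)$ is a closed connected marked surface, and let
$\kappa=3(|V|-\chi(S))$ be the number of edges of its triangulations. The following
statements hold for vertex scaling in both background geometries.
\begin{description}
\item[(a)] At most $2^{6\kappa^2}$ triangulations are Delaunay for some metric in a
given discrete conformal class. In particular, no flow with surgery meets more
triangulations than this.
\item[(b)] For $s=-1$, the number of surgeries is bounded by a constant depending
only on the topological type of $(S,V)$, for all initial metrics and all admissible
targets.
\end{description}
\end{theorem}

Part (a) is a uniform version, for surfaces, of Akiyoshi's finiteness theorem
\cite{Ak}.

Theorems \ref{thm:E}--\ref{thm:ID} rest on a non-oscillation theorem (Theorem
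\ref{thm:nonosc}), which uses no gradient structure and does not rely on \cite{Wu}.
Bounds on the switchings of piecewise analytic vector fields in bounded time go
back to Sussmann \cite{Su}, and Shen \cite{Sh} gave a version with parameters. The
new point here is a bound on the whole time axis, uniform in parameters, when the
equilibrium may lie on several switching walls. We borrow from Novikov-Yakovenko
\cite{NY} the idea of turning the ascending chain of ideals of Lie derivatives into
a linear differential equation. Real spectrum is used to bound zeros of solutions
of scalar linear equations by Roitman-Yakovenko \cite{RY}. Our Lemma
\ref{lem:linear} is a vector form of P\'olya's factorization of disconjugate
operators \cite{Po}.

\subsection{Notations and definitions}\label{subsec:def}
A marked surface $(S,V)$ consists of a closed connected surface $S$ and a set
$V\subset S$ of $n\ge1$ points with $\chi(S\setminus V)<0$. Triangulations have
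vertex set $V$, may contain loops and multiple edges, and are taken up to isotopy.
A piecewise linear (PL) or piecewise hyperbolic (PH) metric is a flat or hyperbolic
cone metric whose cone points lie in $V$. Its curvature $K_i$ is $2\pi$ minus the
cone angle at $i\in V$. Put
\begin{align*}
\U&=\Big\{u\in\R^V:\sum_i u_i=0\Big\},&
\mathbf P&=\Big\{K\in(-\infty,2\pi)^V:\sum_i K_i=2\pi\chi(S)\Big\}&&\text{(PL)},\\
\U&=\R^V,&
\mathbf P&=\Big\{K\in(-\infty,2\pi)^V:\sum_i K_i>2\pi\chi(S)\Big\}&&\text{(PH)}.
\end{align*}
The elements of $\mathbf P$ are the \emph{admissible} curvatures. In both cases
$\mathbf P$ is open in an affine space parallel to $\U$. The discrete conformal
class of $d_0$, taken up to scaling in the PL case, is parametrized by conformal
factors $u\in\U$. The curvature is a $C^1$ function of $u$, and
$L=\partial K/\partial u$ is a positive definite symmetric operator on $\U$; see
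Section \ref{sec:prelim}. The discrete Laplace operator is $-L$.

\begin{definition}[\cite{ZX,WX}]
Let $s\in\R$ and $K^*\in\mathbf P$. The \emph{Calabi flow of order $s$ with surgery}
is
\begin{equation}\label{eq:flow}
\frac{du}{dt}=-L^s(K-K^*),\qquad u(0)=0.
\end{equation}
\end{definition}

The flows in the main theorems of \cite{ZX} are those with $s=1$ and
$K_i^*=2\pi\chi(S)/n$ (PL) or $K^*=0$ (PH).

Write $d(t)$ for the metric at time $t$ and $\Del(t)$ for the set of its Delaunay
triangulations. The right side of \eqref{eq:flow} may be computed in any member of
$\Del(t)$. A triangulation is kept as long as it is Delaunay. When it is about to
fail, one passes by a shortest sequence of flips within $\Del(t)$ to a triangulation
that stays Delaunay for some further time. Each flip counts as one \emph{surgery}.
Our theorems include the assertion that this procedure is well defined for all time.

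Intervals may be open, closed or half-open, and may be single points. A map on an
interval is \emph{$N$-piecewise constant} if the interval splits into at most $N$
intervals on each of which the map is constant. Equivalently, there are no
$t_0<\dots<t_N$ at which consecutive values differ. In particular, this property
can be tested on compact subintervals.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the facts on discrete conformal classes that we
need. Section \ref{sec:nonosc} contains the non-oscillation theorem. In Section
\ref{sec:flow} we prove a generalization of Theorems \ref{thm:E} and \ref{thm:H},
and then Theorem \ref{thm:ID}. Theorem \ref{thm:top} is proved in Section
\ref{sec:top}. Section \ref{sec:rem} discusses what remains open.

\section{Delaunay triangulations and discrete curvature maps}\label{sec:prelim}

The material of this section is known; see \cite{Pe,GLSW,GGLSW,Sp}. Some of these
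references assume that $S$ is orientable. The general case follows by lifting to
the orientation cover.

\subsection{Polyhedral metrics in Penner coordinates}
Fix a triangulation $\T_0$ with edge set $E$. A vector $\ell\in\R^E_{>0}$, read as
Penner's $\lambda$-lengths, determines a complete hyperbolic metric of finite area
on $S\setminus V$ with a horocycle at each cusp. The $\lambda$-lengths $\ell^\T$ of
any other triangulation $\T$ are obtained from $\ell$ by Ptolemy relations, so they
are analytic in $\ell$. A change of the horocycles is described by $u\in\R^V$. It
replaces $\ell^\T$ by $u*\ell^\T$, where
$(u*\ell^\T)_{ij}=e^{u_i+u_j}\ell^\T_{ij}$.

Suppose the two triangles of $\T$ at an edge $e$ have remaining sides $e_1,e_2$ and
$e_3,e_4$. For positive numbers $y$ on the edges of $\T$, put
\[
\psi_e(y)=\frac{y_{e_1}^2+y_{e_2}^2-y_e^2}{y_{e_1}y_{e_2}}
+\frac{y_{e_3}^2+y_{e_4}^2-y_e^2}{y_{e_3}y_{e_4}},
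\]
and define
\[
D_\T=\{(\ell,u)\in\R^E_{>0}\times\U:\ \psi_e(u*\ell^\T)\ge0
\text{ for all edges $e$ of }\T\}.
\]
Thus $(\ell,u)\in D_\T$ means that $\T$ is an ideal Delaunay triangulation of the
decorated surface. In that case the numbers $y=u*\ell^\T$ satisfy the strict
triangle inequalities. Gluing Euclidean triangles with sides $y_e$, or hyperbolic
triangles with sides $2\sinh^{-1}y_e$, gives a polyhedral metric $d(\ell,u)$. By
\cite{GLSW,GGLSW}, this metric does not depend on the choice of $\T$, and its
Delaunay triangulations are exactly those $\T$ with $(\ell,u)\in D_\T$. For fixed
$\ell$ the metrics $d(\ell,u)$ fill one discrete conformal class, up to scaling in
the PL case. Every polyhedral metric for which $\T_0$ is Delaunay equals
$d(\ell,0)$, where $\ell_e$ is the length of $e$ (PL) or $\sinh$ of half this length
(PH).

The Delaunay triangulations of one metric are obtained by triangulating the polygons
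of its Delaunay tessellation. Hence they are connected to each other by flips. A
$k$-gon has at most $4^{k-2}$ triangulations, so one metric has at most $4^\kappa$
Delaunay triangulations.

\subsection{The curvature map}
Let $\F(\ell,u)$ be the curvature of $d(\ell,u)$.

\begin{proposition}[\cite{Pe,Luo,BPS,GLSW,GGLSW}]\label{prop:P}
The following hold in both background geometries.
\begin{description}
\item[(P1)] The sets $D_\T$ form a locally finite closed cover of
$\R^E_{>0}\times\U$.
\item[(P2)] The map $\F$ is $C^1$, and $L=\partial_u\F$ is symmetric and positive
definite on $\U$. For each $\ell$, the map $\F(\ell,\cdot):\U\to\mathbf P$ is
bijective.
\item[(P3)] Near each of its points, $D_\T$ is defined by finitely many analytic
inequalities $\psi^\T_e(\ell,u)\ge0$. Near such a point there is an analytic
$\mathbf P$-valued map $K^\T$, with $\partial_uK^\T$ symmetric, such that $\F=K^\T$
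and $L=\partial_uK^\T$ on $D_\T$.
\end{description}
\end{proposition}

In (P3), $\psi^\T_e(\ell,u)=\psi_e(u*\ell^\T)$, and $K^\T$ is the curvature computed
by the cosine law in $\T$, whether or not $\T$ is Delaunay. The bijectivity in (P2)
is the discrete uniformization theorem (\cite{GLSW}, Theorem 1.2; \cite{GGLSW},
Theorem 3).

We recall the reason for local finiteness in (P1). Let $\mathcal D$ be the finite
set of Delaunay triangulations at a point $p_0$. If $p$ is near $p_0$,
$\T\in\mathcal D$ and $\psi_e^\T(p)\le0$, then $\psi_e^\T(p_0)=0$, so flipping $e$
gives another member of $\mathcal D$. Every Delaunay triangulation at $p$ is reached
from $\T$ by a sequence of such flips, by Weeks's flip algorithm (\cite{Sp}, Section
4) and the flip connectivity above. So it belongs to $\mathcal D$.

By (P2), the map $(\ell,u)\mapsto(\ell,\F(\ell,u))$ is a $C^1$ diffeomorphism. We
write its inverse as $(\ell,K)\mapsto(\ell,\mathbf G(\ell,K))$.

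\subsection{Counting surgeries}
\begin{lemma}\label{lem:count}
If $t\mapsto\Del(t)$ is $N$-piecewise constant on $[0,\infty)$, then the surgery
procedure is well defined and uses at most $4^\kappa N$ flips.
\end{lemma}

\begin{proof}
For every $T$, the set $\Del(t)$ is constant on some interval $(T,T+\epsilon)$. Its
members are also Delaunay at time $T$, since the sets $D_\T$ are closed. So the
procedure can always be continued. Flips occur only at the left endpoints of the
intervals of constancy, and a shortest sequence of flips in $\Del(T)$ has length
less than $4^\kappa$.
\end{proof}

\section{Non-oscillation for piecewise analytic systems}\label{sec:nonosc}

\subsection{Linear differential inequalities}
Call a map $w$ from an interval to $\R^r$ \emph{$\theta$-narrow} if either
$w\equiv0$, or $w$ has no zero and all its values make an angle at most $\theta$
with one fixed unit vector. The next lemma replaces Rolle's theorem for vector
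functions.

\begin{lemma}\label{lem:cone}
Let $0<\theta\le1/2$. If $w$ is $C^1$ on an interval $I$ and $w'$ is
$\theta$-narrow, then $I$ splits into at most $8\theta^{-2}+3$ intervals on each of
which $w$ is $2\theta$-narrow.
\end{lemma}

\begin{proof}
The case $w'\equiv0$ is clear. Otherwise let $e$ be the unit vector for $w'$. Then
$\alpha=\langle w,e\rangle$ is strictly increasing, and $w=\alpha e+\phi(\alpha)$,
where $\phi\perp e$ has Lipschitz constant $\tan\theta<1$. Extend $\phi$ to $\R$ by
constants. It suffices to split the curve $\Gamma(\alpha)=\alpha e+\phi(\alpha)$,
$\alpha\in\R$. Put $b=|\phi(0)|$. If $b=0$, use the three pieces $\alpha<0$,
$\alpha=0$ and $\alpha>0$.

Suppose $b>0$. For $|\alpha|>b/\theta$ we have
\[
|\phi(\alpha)|\le|\alpha|(\theta+\tan\theta)\le|\alpha|\tan2\theta,
\]
so these two pieces are $2\theta$-narrow. Everywhere $|\Gamma|\ge b/2$, as one sees
by treating $|\alpha|\ge b/2$ and $|\alpha|<b/2$ separately. Since $|\Gamma'|\le2$,
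the spherical curve $\Gamma/|\Gamma|$ has length at most $8/\theta$ on
$|\alpha|\le b/\theta$. Cut it into $\lceil8\theta^{-2}\rceil$ arcs of length at
most $\theta$.
\end{proof}

\begin{lemma}\label{lem:linear}
Given integers $m,r\ge1$ and $c>0$, there are $\epsilon>0$ and $N$ with the
following property. Let $\lambda_1\le\dots\le\lambda_m$ be real numbers, let
$z_1,\dots,z_m:[0,T]\to\R^r$ be $C^1$, and put $z_{m+1}=0$. Suppose that
\begin{equation}\label{eq:ineq}
|z_k'-\lambda_kz_k-z_{k+1}|\le\beta(t)\,(|z_1|+\dots+|z_k|),\qquad1\le k\le m,
\end{equation}
where $\beta\ge0$ is continuous and $\int_0^Te^{ct}\beta(t)\,dt\le\epsilon$. Then
$[0,T]$ splits into at most $N$ intervals, on each of which either $z_1\equiv0$ or
some coordinate of $z_1$ has no zero.
\end{lemma}

Note that $\epsilon$ and $N$ depend neither on $T$ nor on the $\lambda_k$.

\begin{proof}
In this proof $C$ denotes constants depending only on $m,r,c$. Matrices of size $mr$
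are divided into $r\times r$ blocks and carry the Frobenius norm.

\emph{Step 1: a linear system.} Put $\rho=c/4$ and replace $z_k$ by $\rho^{-k}z_k$,
which does not affect the conclusion. Then
$z_k'=\lambda_kz_k+\rho z_{k+1}+\xi_k$ with $|\xi_k|\le C\beta|Z_k|$, where
$Z_k=(z_1,\dots,z_k)$. Write $\xi_k=(\xi_kZ_k^{\mathsf T}/|Z_k|^2)Z_k$, taking the
matrix to be zero where $Z_k=0$. Then $z=Z_m$ satisfies
\[
z'=(\Lambda+\rho J+B(t))z.
\]
Here $\Lambda$ has diagonal blocks $\lambda_kI$, the matrix $J$ has identity blocks
in the positions $(k,k+1)$, and $B$ is measurable and block lower triangular with
$|B|\le C\beta$.

\emph{Step 2: reduction to bidiagonal form.} For a strictly block lower triangular
matrix $H$, the matrix
\[
R=\rho[J,H]+B(I+H)
\]
is block lower triangular. Let $D$ be its block diagonal part, with blocks $D_k$.
Consider the equation
\begin{equation}\label{eq:riccati}
H'=[\Lambda,H]+R-D-HD,\qquad H(T)=0.
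\end{equation}
Its right side is strictly block lower triangular. We solve it backwards in time in
the class of absolutely continuous functions. The ordering of the $\lambda_k$ gives
\[
\langle H,[\Lambda,H]\rangle=\sum_{k>l}(\lambda_k-\lambda_l)|H_{kl}|^2\ge0.
\]
As long as $|H|\le1$, we have $|R|\le2\rho|H|+2|B|$ and $|R-D-HD|\le2|R|$. Hence
$|H|'\ge-c|H|-4|B|$ almost everywhere, and therefore
\[
|H(t)|\le4e^{-ct}\int_t^Te^{c\tau}|B(\tau)|\,d\tau\le C\epsilon e^{-ct}.
\]
For small $\epsilon$ this is less than $1$. So the solution exists on $[0,T]$, and
$\int_0^T|D|\,dt\le C\epsilon$.

Equation \eqref{eq:riccati} says that
\[
H'+(I+H)(\Lambda+\rho J+D)=(\Lambda+\rho J+B)(I+H).
\]
Thus $w=(I+H)^{-1}z$ satisfies
\[
w_1=z_1,\qquad w_k'=(\lambda_kI+D_k)w_k+\rho w_{k+1},\qquad w_{m+1}=0.
\]

\emph{Step 3: descent from $w_{m+1}$ to $w_1$.} Put $\eta=2^{-m}/(6\sqrt r)$. Let
$M_k'=D_kM_k$ with $M_k(0)=I$. Then $\|M_k-I\|\le e^{C\epsilon}-1$. So for small
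$\epsilon$ the matrices $M_k(t)^{\pm1}$ turn each nonzero vector by an angle at most
$\eta$. The function $y_k=e^{-\lambda_kt}M_k^{-1}w_k$ satisfies
\[
y_k'=\rho e^{-\lambda_kt}M_k^{-1}w_{k+1}.
\]
The right side is continuous, so $y_k$ is $C^1$.

Put $\theta_{m+1}=0$ and $\theta_k=2\theta_{k+1}+3\eta$, so that
$\theta_k\le\theta_1<1/(2\sqrt r)$. Suppose $w_{k+1}$ is $\theta_{k+1}$-narrow on an
interval. Then $y_k'$ is $(\theta_{k+1}+\eta)$-narrow there. By Lemma
\ref{lem:cone}, the interval splits into at most $8\eta^{-2}+3$ intervals on which
$y_k$ is $2(\theta_{k+1}+\eta)$-narrow, and on these $w_k$ is $\theta_k$-narrow.
Starting from $w_{m+1}=0$, we split $[0,T]$ into at most $(8\eta^{-2}+3)^m$
intervals on which $z_1$ is $\theta_1$-narrow. Finally, a unit vector $e$ has a
coordinate of absolute value at least $1/\sqrt r$. This coordinate does not vanish
on any nonzero vector within angle $\theta_1$ of $e$.
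\end{proof}

\subsection{An identity for Lie derivatives}
We use coordinates $x=(v,a)\in\R^d\times\R^p$, where $a$ is a parameter.

\begin{lemma}\label{lem:ideal}
Let $A$ be a $d\times d$ matrix and $h=(h_1,\dots,h_r)$ a vector of real analytic
germs at $x_0=(v_0,a_0)$. Regard the vector field $X=-A(v,a)v$ as a derivation in
the variables $v$. There are a polynomial $P(a,\lambda)$, monic of some degree
$m\ge1$ in $\lambda$ and analytic in $a$, and $r\times r$ matrices $b_l$ of analytic
germs, such that $P(a,\cdot)$ has only real roots for all $a$ near $a_0$ and
\begin{equation}\label{eq:ideal}
P(a,X)h=\sum_{l=0}^{m-1}b_lX^lh.
\end{equation}
If $v_0=0$ and $A(0,a)$ has real spectrum for all $a$ near $a_0$, then one can also
arrange that $b_l=O(|v|)$.
\end{lemma}

\begin{proof}
The ring $\mathcal O$ of analytic germs at $x_0$ is Noetherian. So the ideal
$\mathcal I$ generated by all $X^lh_j$ is generated by those with $l<m_0$, for some
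$m_0\ge1$. The first assertion follows with $P=\lambda^{m_0}$.

For the second, let $\mathfrak v=(v_1,\dots,v_d)\subset\mathcal O$. By the
Artin-Rees lemma there is $q\ge1$ with
\[
\mathcal I\cap\mathfrak v^q\subset\mathfrak v\mathcal I.
\]
The quotient $\mathcal O/\mathfrak v^q$ is a free module over the ring of germs in
$a$, with basis $v^\alpha$, $|\alpha|<q$. The derivation $X$ preserves every power
of $\mathfrak v$ and acts linearly on this module. Its matrix is block triangular
with respect to the degree $|\alpha|$. The diagonal blocks describe the action of
the linear field $-A(0,a)v$ on homogeneous polynomials. Their eigenvalues are
therefore $-\sum_i\alpha_i\mu_i(a)$, where $\mu_i(a)$ are the eigenvalues of
$A(0,a)$. So the characteristic polynomial $P_0(a,\lambda)$ of this matrix has only
real roots.

Put $P=\lambda^{m_0}P_0$. By the Cayley-Hamilton theorem,
$P(a,X)h_j\in\mathfrak v^q$. This germ also lies in $\mathcal I$, hence in
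$\mathfrak v\mathcal I$. This gives \eqref{eq:ideal} with the entries of $b_l$ in
$\mathfrak v$.
\end{proof}

\subsection{Signs along trajectories}
Let $\{A_\sigma\}$ be a finite family of analytic $d\times d$ matrix functions and
$\mathcal H$ a finite set of analytic functions, all defined near $x_0=(v_0,a_0)$.
A \emph{trajectory} is a $C^1$ curve $x(t)=(v(t),a)$, $0\le t\le T$, with $a$
constant, such that
\[
v'(t)=-A(t)v(t),
\]
where $A(t)$ is continuous in $t$ and equals one of the matrices $A_\sigma(x(t))$
at each time. Its \emph{sign vector} is
$(\operatorname{sgn}f(x(t)))_{f\in\mathcal H}\in\{-1,0,1\}^{\mathcal H}$.

\begin{theorem}\label{thm:nonosc}
With this notation the following hold.
\begin{description}
\item[(a)] There are a neighborhood $U$ of $x_0$ and constants $\tau>0$, $N$ such
that the sign vector of every trajectory in $U$ with $T\le\tau$ is $N$-piecewise
constant.
\item[(b)] Suppose $v_0=0$ and every $A_\sigma(0,a)$ has real spectrum for all $a$
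near $a_0$. For each $c>0$ there are $U,\tau,N$ such that the same conclusion holds
for every trajectory in $U$ with $|v(t)|\le\tau e^{-2ct}$, for arbitrary $T$.
\end{description}
\end{theorem}

\begin{proof}
We treat both parts together. Put $\omega(x)=1$ and $c=1$ in (a), and put
$\omega(x)=|v|$ in (b). Enlarge $\mathcal H$ so that it contains all entries of all
differences $A_\sigma-A_{\sigma'}$.

For each $\sigma$ and each nonempty $\mathcal J\subset\mathcal H$, apply Lemma
\ref{lem:ideal} to $X_\sigma=-A_\sigma v$ and to the vector $h_{\mathcal J}$ of the
functions in $\mathcal J$. There are finitely many such pairs. So we can choose a
ball $U$ about $x_0$ such that all identities \eqref{eq:ideal} hold near
$\overline U$, with $|b_l|\le C\omega$. From now on $C$ denotes constants
independent of the trajectory.

Fix a trajectory in $U$ as in (a) or (b). For an interval $I\subset[0,T]$, let
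$\mathcal J(I)$ be the set of $f\in\mathcal H$ such that $f(x(t))$ has a zero in
$I$. We claim that, for small $\tau$, there is $N_0$ independent of the trajectory
with the following property:
\begin{quote}
$(*)$ Every interval $I$ splits into at most $N_0$ intervals $I'$, on each of which
either the sign vector is constant or $\mathcal J(I')\subsetneq\mathcal J(I)$.
\end{quote}
The sign vector is constant on $I$ when $\mathcal J(I)=\emptyset$. So $(*)$ and
induction on $|\mathcal J(I)|$ prove the theorem with $N=N_0^{|\mathcal H|}$.

To prove $(*)$, assume $\mathcal J=\mathcal J(I)\ne\emptyset$ and put
$h=h_{\mathcal J}$. The finitely many sets
\[
I_\sigma=\{t\in I:A(t)=A_\sigma(x(t))\}
\]
are closed in $I$ and cover it. As $I$ is connected, any two nonempty ones are
joined by a chain in which consecutive sets meet. If
$I_\sigma\cap I_{\sigma'}\neq\emptyset$, then every entry of $A_\sigma-A_{\sigma'}$
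has a zero on $I$, so it belongs to $\mathcal J$. Fix $\sigma$ with
$I_\sigma\ne\emptyset$ and write $X=X_\sigma$. Summing along chains gives
$|A(t)-A_\sigma(x(t))|\le C|h(x(t))|$ on $I$. Hence
\begin{equation}\label{eq:defect}
|v'(t)-X(x(t))|\le C\,\omega(x(t))\,|h(x(t))|
\end{equation}
on $I$, and by continuity on $\overline I$.

Let $P$ be the polynomial of the pair $(\sigma,\mathcal J)$, and let
$\lambda_1\le\dots\le\lambda_m$ be its roots at the parameter $a$ of our trajectory.
They are bounded independently of $a$. Define vector functions of $v$ by
\[
g_1=h,\qquad g_{k+1}=(X-\lambda_k)g_k\quad(1\le k\le m).
\]
Their first derivatives are bounded on $U$, uniformly in $a$. Each $X^lh$ with $l<m$
is a linear combination of $g_1,\dots,g_m$ with bounded coefficients. Since
$g_{m+1}=P(a,X)h$, the identity \eqref{eq:ideal} gives
\begin{equation}\label{eq:last}
|g_{m+1}|\le C\omega\,(|g_1|+\dots+|g_m|).
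\end{equation}
Put $z_k(t)=g_k(x(t))$ for $1\le k\le m$. Then
\[
z_k'=\lambda_kz_k+g_{k+1}(x(t))+\partial_vg_k\cdot\big(v'-X(x(t))\big).
\]
By \eqref{eq:defect} and \eqref{eq:last}, the inequalities \eqref{eq:ineq} hold on
$\overline I$ with $\beta=C\omega(x(t))$. With $t_0=\inf I$, the integral
$\int_Ie^{c(t-t_0)}\beta\,dt$ is at most $C\tau e^\tau$ in (a), and at most
$C\tau/c$ in (b). So for small $\tau$, Lemma \ref{lem:linear} applies for all pairs
$(\sigma,\mathcal J)$.

It splits $I$ into a bounded number of intervals $I'$. If $z_1\equiv0$ on $I'$, then
the functions in $\mathcal J$ vanish on $I'$ and the others have no zero, so the
sign vector is constant. Otherwise some function in $\mathcal J$ has no zero on
$I'$, so $\mathcal J(I')\subsetneq\mathcal J$. This proves $(*)$.
\end{proof}

\section{Combinatorial Calabi flows with surgery}\label{sec:flow}

\subsection{Euclidean and hyperbolic vertex scaling}
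We collect the data of the flow in one parameter
\[
a=(\ell,K^*,s)\in\mathcal A:=\R^E_{>0}\times\mathbf P\times\R,
\]
the initial metric being $d(\ell,0)$. The following generalization of Theorems
\ref{thm:E} and \ref{thm:H} holds in both geometries. Its proof uses only
(P1)--(P3).

\begin{theorem}\label{thm:compact}
For every compact set $Q\subset\mathcal A$ there are positive constants $N,C,c$ such
that, for all $a\in Q$, the flow \eqref{eq:flow} has a unique solution on
$[0,\infty)$,
\[
|u(t)-\mathbf G(\ell,K^*)|\le Ce^{-2ct},
\]
and $t\mapsto\Del(t)$ is $N$-piecewise constant on $[0,\infty)$.
\end{theorem}

\begin{proof}
All constants below are uniform for $a\in Q$.

\emph{Step 1: uniform convergence.} This is the argument of \cite{ZX,WX}, carried
out with parameters. By (P1) and (P3), the right side of \eqref{eq:flow} is locally
a continuous selection from finitely many analytic maps. So it is locally Lipschitz,
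and there is a unique maximal solution. Put $u^*=\mathbf G(\ell,K^*)$ and
$v=\F(\ell,u)-K^*\in\U$. By (P2), the function
\[
W_a(u)=\int_{u^*}^u\sum_i(\F_i(\ell,\cdot)-K_i^*)\,du_i
\]
is well defined and strictly convex on $\U$, has its minimum $0$ at $u^*$, and is
continuous in $(a,u)$. By compactness, $W_a\ge b>0$ on the sphere $|u-u^*|=1$.
Convexity gives $W_a(u)\ge b|u-u^*|$ outside this sphere. Along the flow,
\[
\frac{d}{dt}W_a(u)=-\langle v,L^sv\rangle\le0.
\]
As $W_a(0)$ and $u^*$ are bounded, $u(t)$ stays in a fixed closed ball of $\U$. In
particular it exists for all time.

On this ball the spectrum of $L$ lies in a fixed compact subset of $(0,\infty)$.
Hence $L^{s+1}\ge2cI$ for some $c>0$. Since
\begin{equation}\label{eq:v}
v'=-L^{s+1}v,
\end{equation}
we obtain
\begin{equation}\label{eq:decay}
|v(t)|+|v'(t)|+|u'(t)|\le Ce^{-2ct}.
\end{equation}
So $u(t)$ converges at the stated rate, and its limit is $u^*$ because $v(t)\to0$.
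Moreover, all the curves $x(t)=(v(t),a)$ lie in one compact subset $Z$ of the open
set
\[
\Omega=\{(v,a)\in\U\times\mathcal A:K^*+v\in\mathbf P\}.
\]

\emph{Step 2: curvature as a coordinate.} For $x=(v,a)\in\Omega$ put
$\widehat u(x)=\mathbf G(\ell,K^*+v)$, so that $u(t)=\widehat u(x(t))$. Fix
$x_0\in\Omega$, with component $\ell_0$, and put $u_0=\widehat u(x_0)$. Let
$\mathcal D$ be the finite set of $\T$ with $(\ell_0,u_0)\in D_\T$. By (P1) and the
continuity of $\widehat u$, for $x$ near $x_0$ every Delaunay triangulation at
$(\ell,\widehat u(x))$ belongs to $\mathcal D$.

Let $\T\in\mathcal D$. By (P2), (P3) and the analytic implicit function theorem, the
equation
\[
K^\T(\ell,u)=K^*+v
\]
has a unique solution $u=u^\T(x)$ near $u_0$ for $x$ near $x_0$, and $u^\T$ is
analytic. Define
\[
A_\T(x)=\big(\partial_uK^\T(\ell,u^\T(x))\big)^{s+1},\qquad
f_{\T,e}(x)=\psi_e^\T(\ell,u^\T(x)).
\]
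The map $(M,s)\mapsto\exp((s+1)\log M)$ is analytic on positive definite symmetric
matrices. So $A_\T$ and $f_{\T,e}$ are analytic near $x_0$. Also $A_\T$ is
symmetric, and thus has real spectrum.

We claim that for $x$ near $x_0$,
\begin{equation}\label{eq:equiv}
(\ell,\widehat u(x))\in D_\T\quad\Longleftrightarrow\quad
f_{\T,e}(x)\ge0\ \text{ for all }e,
\end{equation}
and that $u^\T(x)=\widehat u(x)$ when this holds. If the left side holds, then
$\widehat u(x)$ is near $u_0$ and solves the equation above, so it equals $u^\T(x)$.
This gives the right side. If the right side holds, then $(\ell,u^\T(x))\in D_\T$,
so $\F(\ell,u^\T(x))=K^*+v$. Injectivity gives $u^\T(x)=\widehat u(x)$, and the left
side follows.

Now suppose $x(t)$ is near $x_0$. The matrix $A(t)=L(\ell,u(t))^{s+1}$ is continuous
in $t$, and it equals $A_\T(x(t))$ for every $\T\in\Del(t)$. By \eqref{eq:v}, $x(t)$
is a trajectory, in the sense of Section \ref{sec:nonosc}, of the family
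$\{A_\T\}_{\T\in\mathcal D}$. By \eqref{eq:equiv}, the signs of the functions
$f_{\T,e}$ determine $\Del(t)$. So Theorem \ref{thm:nonosc} bounds the changes of
$\Del(t)$ near $x_0$.

\emph{Step 3: covering the time axis.} Apply Theorem \ref{thm:nonosc}(b), with the
constant $c$ of Step 1, at every point of $\{0\}\times Q$. Take the neighborhoods
small enough for Step 2, and choose a finite subcover. By the Lebesgue number lemma
there is $\tau_0>0$, smaller than the finitely many constants $\tau$, such that each
set $\{|v|\le\tau_0\}\times\{a\}$ with $a\in Q$ lies in one member of the subcover.
By \eqref{eq:decay} there is $T_0$, independent of $a$, with
\[
|v(T_0+t)|\le\tau_0e^{-2ct}\qquad(t\ge0).
\]
Hence $\Del(t)$ is $N_1$-piecewise constant on every interval $[T_0,T]$, with $N_1$
independent of $a$ and $T$. So the same is true on $[T_0,\infty)$.

Next cover $Z$ by finitely many neighborhoods given by Step 2 and Theorem
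\ref{thm:nonosc}(a). Since $|v'|\le C$, there is $\tau_1>0$, smaller than the
corresponding constants $\tau$, such that each of our curves stays in one of these
neighborhoods during any time interval of length $\tau_1$. Thus $\Del(t)$ is
$N_2\lceil T_0/\tau_1\rceil$-piecewise constant on $[0,T_0]$, with $N_2$ independent
of $a$. Adding the two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:E} and \ref{thm:H}]
Up to homeomorphism, $(S,V)$ has only finitely many triangulations, and the flow is
natural under homeomorphisms. So we may assume that the Delaunay triangulation in
hypothesis (1) is a fixed $\T_0$. Then $d_0=d(\ell,0)$, where $\ell$ lies in
$[\delta,1/\delta]^E$ in the PL case and in
$[\sinh\frac\delta2,\sinh\frac1{2\delta}]^E$ in the PH case. The allowed targets
form a compact subset of $\mathbf P$, because the bound on $\sum_iK_i^*$ also bounds
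each $K_i^*$ from below. Together with $|s|\le1/\delta$, this confines $a$ to a
compact subset of $\mathcal A$. Now apply Theorem \ref{thm:compact} and Lemma
\ref{lem:count}.
\end{proof}

\subsection{Inversive distance circle packings}
Here a PL metric comes with disjoint circles of radii $r_i>0$ about the vertices,
and weighted Delaunay triangulations take the place of Delaunay triangulations. The
flow is again \eqref{eq:flow}, with the Euclidean $\U$ and $\mathbf P$. We recall
the results of Bobenko-Lutz \cite{BL} on which its construction in \cite{XZ} is
based.

A discrete conformal class is parametrized, up to scaling, by $u\in\U$, the radii
being $\tilde r_i=e^{u_i}r_i$. Only finitely many triangulations $\T$ are weighted
Delaunay somewhere in the class, and the corresponding closed sets $D_\T$ cover
$\U$. Each such $\T$ carries inversive distances $I^\T_{ij}>1$ that depend only on
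the class. The set $D_\T$ consists of those $u$ for which the lengths
\[
\big(\tilde r_i^2+\tilde r_j^2+2I^\T_{ij}\tilde r_i\tilde r_j\big)^{1/2}
\]
give nondegenerate triangles with $\alpha_{ij}^k+\alpha_{ij}^l\le\pi$ at every edge.
Here $\alpha_{ij}^k$ is the angle at which the edge $ij$ meets the circle orthogonal
to the three vertex circles of the triangle $ijk$. The curvature is a $C^1$
bijection $\U\to\mathbf P$. Its Jacobian may be computed in any weighted Delaunay
triangulation. The Jacobian computed in any nondegenerate triangulation is symmetric
and positive definite on $\U$ (see \cite{XZ}, Section 2). Any two weighted Delaunay
triangulations at the same $u$ are joined by flips through such triangulations.

\begin{proof}[Proof of Theorem \ref{thm:ID}]
Fix the class of the initial metric. Near a point of $D_\T$ the triangles of $\T$
are nondegenerate, so their inner angles and the angles $\alpha_{ij}^k$ are analytic
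in $u$. The facts above therefore give (P1)--(P3), with the parameter $\ell$ absent.
The proof of Theorem \ref{thm:compact} shows that the set of weighted Delaunay
triangulations is piecewise constant in $t\in[0,\infty)$ with finitely many pieces.
The argument of Lemma \ref{lem:count} finishes the proof.
\end{proof}

\section{Bounds depending only on the topology}\label{sec:top}

\subsection{Delaunay triangulations in one conformal class}
Let $\Sigma$ be $S\setminus V$ with the hyperbolic metric determined by $\ell$. By
Section \ref{sec:prelim}, the Delaunay triangulations that occur in the discrete
conformal class are the ideal Delaunay triangulations of $\Sigma$ for the various
choices of horocycles. These have the following empty disk property (\cite{Sp},
Section 4). For each lifted triangle there is a point $\tilde o\in\mathbb H^2$ that
has the same signed distance $\varrho$ from the horocycles at the three vertices,
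and signed distance at least $\varrho$ from every lifted horocycle.

Call a geodesic $\alpha:[0,\infty)\to\Sigma$ a \emph{ray} if each of its finite
segments is a shortest path. This notion does not involve the horocycles.

\begin{lemma}\label{lem:cross}
Let $e$ and $e'$ be distinct edges of ideal Delaunay triangulations of $\Sigma$,
possibly for different choices of horocycles. Then $e$ and $e'$ cross at most four
times.
\end{lemma}

\begin{proof}
Take a lift $\tilde e$ of $e$, an adjacent lifted triangle and its point $\tilde o$.
Let $\tilde\alpha_1,\tilde\alpha_2$ be the unit speed half-geodesics from $\tilde o$
to the two ends of $\tilde e$. The infimum of the signed distances to all lifted
horocycles is a $1$-Lipschitz function that descends to $\Sigma$. It equals
$\varrho$ at $\tilde o$ and is at most $\varrho-t$ at $\tilde\alpha_i(t)$. So the
projections $\alpha_1,\alpha_2$ are rays. In the same way, a lift $\tilde e'$ of
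$e'$ gives lifted rays $\tilde\beta_1,\tilde\beta_2$.

We claim that, for any rays $\alpha,\beta$ with lifts $\tilde\alpha,\tilde\beta$, at
most one deck transformation $g$ makes $g\tilde\beta$ meet $\tilde\alpha$. Indeed,
suppose
\[
\tilde\alpha(t_1)=g_1\tilde\beta(t_1'),\qquad
\tilde\alpha(t_2)=g_2\tilde\beta(t_2'),\qquad t_1\le t_2.
\]
The segment $\alpha|_{[t_1,t_2]}$ extends to a longer shortest path, so it is the
only shortest path between its endpoints. Hence it coincides with the segment of
$\beta$ from $t_1'$ to $t_2'$. Lifting both from $\tilde\alpha(t_1)$ gives
$\tilde\alpha(t_2)=g_1\tilde\beta(t_2')$. The deck group acts freely, so $g_1=g_2$.

If $g\tilde e'$ crosses $\tilde e$, then their ideal endpoints are linked. So
$g(\tilde\beta_1\cup\tilde\beta_2)$ meets $\tilde\alpha_1\cup\tilde\alpha_2$. By the
claim this happens for at most four elements $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}(a)]
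Fix one ideal Delaunay triangulation $\T$ of $\Sigma$. It has $\kappa$ edges and
$2\kappa$ corners. By Lemma \ref{lem:cross}, any other Delaunay edge crosses the
edges of $\T$ exactly $j$ times for some $1\le j\le4\kappa$. Such an edge is
determined by the corner in which it starts and by its $j-1$ turns to the left or
right. So the number of edges that occur in all Delaunay triangulations of $\Sigma$
is at most
\[
\kappa+2\kappa\cdot2^{4\kappa}\le2^{6\kappa}.
\]
A triangulation is a set of $\kappa$ such edges, which gives the bound
$2^{6\kappa^2}$.
\end{proof}

\subsection{The flow of order $-1$}
\begin{proof}[Proof of Theorem \ref{thm:top}(b)]
For $s=-1$, equation \eqref{eq:v} gives
\[
K(t)=K^*+e^{-t}(K^0-K^*),
\]
where $K^0$ is the initial curvature. Fix a triangulation $\T$. For positive numbers
$y$ on its edges and $w\in\R^V_{>0}$, put $y^w_{ij}=w_iw_jy_{ij}$. Let $Y_\T$ be the
set of all $(y,K^0,K^*,\tau)$ with $0<\tau\le1$ for which there is $w$ such that
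\begin{enumerate}
\item $\psi_e(y^w)\ge0$ for all edges $e$, and
\item the polyhedral metric built on $\T$ from $y^w$ has curvature
$K^*+\tau(K^0-K^*)$.
\end{enumerate}
By the injectivity in (P2), $\T\in\Del(t)$ if and only if
$(\ell^\T,K^0,K^*,e^{-t})\in Y_\T$.

In both geometries the cosines of the inner angles are semialgebraic functions of
$y^w$. The function $\arccos$ on $[-1,1]$ is definable in the o-minimal structure
$\R_{\mathrm{an}}$, so $Y_\T$ is definable in it. In an o-minimal structure the
fibers of a definable set have a uniformly bounded number of connected components
\cite{DM}. Hence the set of times at which $\T$ is Delaunay is a union of at most
$n_0$ intervals, where $n_0$ depends only on the combinatorial type of $\T$. There
are finitely many types, so we may choose $n_0$ to depend only on the topological
type of $(S,V)$.

By part (a), at most $2^{6\kappa^2}$ triangulations occur along the flow. So
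$\Del(t)$ is $(4n_02^{6\kappa^2}+1)$-piecewise constant, and Lemma \ref{lem:count}
applies.
\end{proof}

\section{Remarks and questions}\label{sec:rem}

The real spectrum in Theorem \ref{thm:nonosc}(b) cannot be dropped, since a linear
focus crosses a line through its center infinitely often. For the Calabi flows it
comes from the symmetry of $L$, which holds for every order $s$. Our argument does
not cover the $p$-th Calabi flows with $p\ne2$, which are also considered in
\cite{XZ}, because they have no nondegenerate linearization at the limit.
Conjecture 1 of \cite{WX} is stated for further discrete conformal structures, such
as those with both overlapping and disjoint circles. We do not treat these, but
Theorem \ref{thm:compact} applies to any class for which (P1)--(P3) can be
established.

The constant $N$ in Theorems \ref{thm:E} and \ref{thm:H} comes from Noetherianity
and compactness, and it is not explicit. As the data degenerate, eigenvalues of $L$
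may tend to $0$ or $\infty$, and the estimate \eqref{eq:decay} is no longer uniform.
For comparison, non-oscillation at a degenerate critical point is still open even
for a single analytic gradient flow; see the discussion in \cite{DJK}. By Theorem
\ref{thm:top}(a), the number of surgeries could grow without bound only through
repeated returns to the same triangulations. This suggests the following question.

\medskip
\noindent\textbf{Question.} Is the number of surgeries along the combinatorial Calabi
flow $(s=1)$ or the combinatorial Yamabe flow $(s=0)$ bounded in terms of the
topological type of $(S,V)$ alone, as it is for $s=-1$?

\end{document}
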